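# On the Exact Complexity of Finding Temporally Connected Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed component of a temporal graph is a set of vertices that can all reach one another along chronological paths inside the set. Finding a largest one has been known to be NP-hard since 2003. Casteigts, Komusiewicz, and Morawietz recently proved that it is NP-hard to find any nontrivial one. For undirected graphs with non-strict paths, they left the running time between $2^{\Omega(\sqrt n)}$ and $2^n$.

We determine this running time, including the base of the exponential. A simple randomized algorithm finds a largest closed component in time $O^*(3^{n/3})\subseteq O(1.443^n)$. Under the Strong Exponential Time Hypothesis (SETH), no smaller base suffices even to decide whether a nontrivial closed component exists. Both results hold in all the standard settings. More generally, we determine the optimal base for finding a closed component on at least $\rho n$ vertices, for every fixed $\rho<1$.

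The algorithm also shows that the Moon–Moser theorem extends to closed components, although they are not hereditary: there are at most $3^{n/3}$ maximal ones, and this bound is attained.

## 1 Introduction

A *temporal graph* $\mathcal G$ is a directed or undirected graph whose edges carry time labels. A *temporal path* traverses its edges at nondecreasing times, or at increasing times in the *strict* setting. The graph is *temporally connected* (TC) if every vertex reaches every other by such a path.

Temporal reachability is not transitive, so the notion of a connected component splits in two. A set $S$ is an *open component* if its vertices reach one another in $\mathcal G$. It is a *closed component* if they do so in the induced subgraph $\mathcal G[S]$, that is, if $\mathcal G[S]$ is TC. We do not include maximality in these definitions. A closed component is *nontrivial* if it has at least three vertices (undirected case) or at least two (directed case).

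Results in this area can depend on the setting, and it is customary to prove lower bounds for *happy* graphs [5]. In these graphs every edge has a single label, and no two edges that can follow each other on a path have the same label. Strict and non-strict paths then coincide, so a lower bound for happy graphs covers both. In all our constructions, the labels are pairwise distinct.

Bhadra and Ferreira [3] introduced both kinds of components and proved that finding a largest one is NP-hard. Later work studied the parameterized complexity with respect to solution size and lifetime [9], distance to transitivity [7], and treewidth and temporal path number [10].

Casteigts, Komusiewicz, and Morawietz [6] showed that closed components are hard in a much stronger sense: it is NP-hard to decide whether a happy graph has any nontrivial one. Under the Exponential Time Hypothesis (ETH), their reductions exclude time $2^{o(n)}$ for directed graphs and for strict paths. For happy undirected graphs, they exclude only $2^{o(\sqrt n)}$. Their first open question is whether time $2^{O(\sqrt n)}$ is achievable for undirected graphs with non-strict paths.

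On the algorithmic side, open components are cliques of the mutual reachability graph, so a largest one can be found in time $O^*(1.1996^n)$ [20]. (The notation $O^*$ hides factors polynomial in the input size.) No such translation is available for closed components, because deleting a vertex can disconnect other pairs.

General techniques nevertheless beat the trivial $2^n$ bound. If two vertices are not mutually reachable, one of them must be deleted. Branching on such pairs takes time $O^*(1.62^n)$, as it does for $s$-clubs [8]. Combining this branching with monotone local search [11] gives time $1.5^{n+o(n)}$. We show that the right base is $3^{1/3}$.

### 1.1 Our contributions

For a constant $\rho\in[0,1)$, we consider the following problem.

> **$\rho$-TC Subgraph**
>
> **Input:** A temporal graph $\mathcal G$ with $n$ vertices.
>
> **Question:** Does $\mathcal G$ have a nontrivial closed component with at least $\rho n$ vertices?

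The case $\rho=0$ is the problem Nontrivial TC Subgraph of [6]. Define

$$
c(\rho)=\min\Big\{3^{1/3},\ \tfrac32\big(\tfrac89\big)^{\rho},\ 2^{1-\rho}\Big\}.
$$

The three terms attain the minimum on $[0,\frac13]$, $[\frac13,\frac12]$, and $[\frac12,1)$, respectively.

**Theorem 1.1.** *In every setting, $\rho$-TC Subgraph has a randomized algorithm with one-sided error that runs in time $O^*(c(\rho)^n)$ and polynomial space. A largest closed component can be found with high probability in time $O^*(3^{n/3})$.*

SETH [13] asserts that for every $\varepsilon>0$ there is a $k$ such that $k$-SAT on $\nu$ variables cannot be solved in time $O(2^{(1-\varepsilon)\nu})$. ETH asserts that 3-SAT cannot be solved in time $O(2^{\varepsilon\nu})$ for some $\varepsilon>0$. We understand both for randomized algorithms. Our reductions are deterministic, so the deterministic hypotheses give the same bounds against deterministic algorithms.

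**Theorem 1.2.** *Let $\rho\in[0,1)$ and $0<\gamma<c(\rho)$. Under SETH, $\rho$-TC Subgraph cannot be solved in time $O(\gamma^n)$ on happy undirected graphs, nor on happy directed graphs. Under ETH, it cannot be solved in time $2^{o(n)}$ on either class. Both statements hold even if the no-instances have no nontrivial closed component at all.*

The constant $3^{1/3}$ has a structural explanation.

**Theorem 1.3.** *A temporal graph with $n$ vertices has at most $3^{n/3}$ inclusion-maximal closed components. For infinitely many $n$, equality holds for a happy undirected graph.*

These theorems have the following implications.

1. The first open question of [6] has a negative answer under ETH.
2. Under SETH, closed components are exponentially harder than open ones. Deciding whether a nontrivial closed component exists takes longer than finding a largest open component.
3. Approximation does not reduce the base. By Theorem 1.2 with $\rho=\frac13$, distinguishing optimum at least $n/3$ from optimum at most $2$ already requires base $3^{1/3}$.
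4. The algorithm needs only a symmetric, polynomial-time condition on pairs that stays true when vertices are added to the set. It therefore also finds largest closed round-trip components in the sense of [2], and largest $s$-clubs (induced subgraphs of diameter at most $s$), in time $O^*(3^{n/3})$.

For 2-clubs, a SETH-tight bound in the number of deleted vertices was known [12]. We are not aware of an earlier natural graph problem for which a base below $2$, in terms of the number of vertices, has been matched by a SETH lower bound.

### 1.2 Technical overview

The algorithm gives every vertex one unit of weight. Whenever two remaining vertices are not mutually reachable, they play a fair game for their combined weight, and the loser is deleted. The product of the weights on any fixed closed component is then a martingale.

Moving weight between incompatible vertices is the basic step in the proofs of Turán's theorem by Zykov [21] and by Motzkin and Straus [17]. Counting solutions through their probability of being returned follows Karger's contraction algorithm [15]. The corresponding bound for maximal cliques is due to Moon and Moser [16].

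For a matching lower bound, a variable with three values may cost only three vertices, and the rest of the graph must have $o(n)$ vertices. We check clauses through *pairs* of auxiliary vertices, so that $O(\sqrt n)$ vertices check linearly many clauses.

The main difficulty is to prevent two values of one variable from being mutually reachable, while allowing this for all other pairs. Undirected edges can be used in both directions, and we cannot afford to subdivide the edges at the variables. This resembles gossiping with the rule that nobody hears their own information, where the first calls and the last calls must form perfect matchings [1, 19] (see also [4]). We therefore match the variables with one another, in rings of six.

Finally, the auxiliary vertices must be connected to everything without creating small closed components. For this we use the connector path of [6], with a new lemma that applies to an arbitrary host graph.

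## 2 The Algorithm and the Number of Maximal Components

A *conflict* of a vertex set $S$ is a pair of vertices of $S$ that are not mutually reachable in $\mathcal G[S]$. Conflicts can be found in polynomial time. Consider the following procedure.

1. Set $S:=V(\mathcal G)$ and $w(v):=1$ for every vertex $v$.
2. While $S$ has a conflict, choose one, say $\{x,y\}$, by any fixed rule. Let $x$ win with probability $w(x)/(w(x)+w(y))$, and let $y$ win otherwise. The winner's weight becomes $w(x)+w(y)$. The loser's weight becomes $0$, and the loser is removed from $S$.
3. Return $S$.

The procedure stops after fewer than $n$ rounds and returns a closed component. Throughout, the weights on $S$ are positive integers with sum $n$.

**Lemma 2.1.** *Every inclusion-maximal closed component $A$ with $|A|\ge\rho n$ is returned with probability at least $c(\rho)^{-n}$.*

*Proof.* Let $\Phi=\prod_{a\in A}w(a)$. Initially $\Phi=1$. We claim that each round preserves $\Phi$ in expectation.

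If $\Phi=0$, it remains $0$. Otherwise $A\subseteq S$. The vertices of $A$ are mutually reachable in $\mathcal G[A]$, hence in $\mathcal G[S]$. Thus, the chosen conflict $\{x,y\}$ has at most one vertex in $A$. If it has none, $\Phi$ does not change. If $x\in A$, only the factor $w(x)$ changes, and its new expected value is

$$
\frac{w(x)}{w(x)+w(y)}\,\big(w(x)+w(y)\big)=w(x).
$$

The final value of $\Phi$ therefore has expectation $1$.

This final value is nonzero only if the returned set contains $A$. By maximality, the returned set then equals $A$, and $\Phi$ is a product of $|A|$ positive integers with sum $n$. Every positive integer $w$ satisfies

$$
w\le 3^{w/3},\qquad w\le \tfrac89\big(\tfrac32\big)^w,\qquad w\le 2^{w-1}.
$$

Multiplying over $A$ and using $|A|\ge\rho n$ gives $\Phi\le c(\rho)^n$. Hence $1\le c(\rho)^n\cdot\Pr[A\text{ is returned}]$. ∎

*Proof of Theorem 1.1.* Run the procedure $\lceil n\,c(\rho)^n\rceil$ times and keep the largest output. If a largest closed component has at least $\rho n$ vertices, it is missed with probability at most $e^{-n}$ by Lemma 2.1. For the second statement, take $\rho=0$. ∎

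*Proof of Theorem 1.3.* Each maximal closed component is returned with probability at least $3^{-n/3}$, and these events are disjoint. This gives the upper bound.

For equality, replace each vertex of a hypercube by an ordered triple of vertices. Process the dimensions one after another. For every hypercube edge of the current dimension, join the two triples completely, and give the nine edges fresh increasing labels in lexicographic order.

Choosing one vertex from each triple gives a closed component, since a path can correct the coordinates in order. A temporal path that starts and ends in the same triple uses an even number of edges of each dimension, and these edges are consecutive on the path. Each successive pair of steps therefore leads to a larger vertex of that triple. So no closed component contains two vertices of one triple, and all $3^{n/3}$ choices are maximal. ∎

## 3 A Frame for the Undirected Case

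A *connector path* [6] has vertex set $\{1,\dots,20\}$ and consists of two edge-disjoint paths:

- the *red* path $(1,2,\dots,20)$;
- the *blue* path $(1,5,9,13,2,7,11,19,14,6,17,10,3,15,8,18,4,12,16,20)$.

Labels increase along each path, and all red labels precede all blue labels. We use the following result.

**Lemma 3.1** ([6, Section 3.2]). *A connector path has no nontrivial closed component.*

Let $\mathcal M$ be a happy undirected temporal graph, let $F$ be a set of its vertices, called *free*, and let $\alpha,\omega$ be distinct non-free vertices of $\mathcal M$. We build a graph $\mathcal G$ as follows.

For each $v\in F$, add a connector path $\Gamma_v$ whose vertex $8$ is identified with $v$. Join its vertex $20$ to $\alpha$ and its vertex $1$ to $\omega$. Order the labels in five groups: the red edges, the new edges at $\alpha$, the edges of $\mathcal M$ in their original order, the new edges at $\omega$, and the blue edges. We call $\mathcal G$ the *framing* of $\mathcal M$. It has $19|F|$ new vertices.

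In this section and the next, a *minimal* component is an inclusion-minimal nontrivial closed component.

**Observation 3.2.** *In a happy undirected graph, a minimal component $S$ induces a graph of minimum degree at least two.*

*Proof.* A vertex of degree one is internal to no path, so deleting it leaves a closed component. By minimality, $|S|=3$. But a happy path on three vertices is not TC. ∎

**Lemma 3.3.** *The framing has the following properties.*

*(a) Let $S_0\subseteq V(\mathcal M)$ contain $F\cup\{\alpha,\omega\}$. If the vertices of $S_0\setminus F$ reach one another in $\mathcal M[S_0]$, then $S_0$ together with all connector paths is a closed component of $\mathcal G$.*

*(b) Every temporal path of $\mathcal G$ with both ends in $V(\mathcal M)\setminus F$ lies in $\mathcal M$.*

*(c) Every minimal component of $\mathcal G$ lies in $V(\mathcal M)$ or contains both $\alpha$ and $\omega$.*

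*Proof.* (a) Every vertex of a connector path reaches $\alpha$ before the labels of $\mathcal M$, and is reached from $\omega$ after them. Combine these paths with the assumed paths from $\alpha$ and to $\omega$.

(b) The first edge of the path is not red and its last edge is not blue, so it has no red or blue edge. Once these edges are removed, the new edges at $\alpha$ and $\omega$ are pendant, so the path avoids them too.

(c) Suppose that a minimal component $S$ contains a vertex of $\Gamma=\Gamma_v$ other than $8$. By Lemma 3.1, $S$ also contains a vertex $y$ outside $\Gamma$.

All edges between $\Gamma$ and the rest of the graph are later than the red edges and earlier than the blue edges. Consider the paths to and from $y$. They show that every vertex of $S\cap\Gamma$ has a red temporal path to one of $1,8,20$, and a blue temporal path from one of $1,8,20$. These paths lie in $S$ and may be empty. Leaving or entering at $20$ requires $\alpha\in S$, and doing so at $1$ requires $\omega\in S$.

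Assume that $\alpha\notin S$. Only the vertices $1,\dots,9$ have a red temporal path to $1$ or $8$. The blue edges among them are $\{1,5\}$, $\{5,9\}$, and $\{2,7\}$. Hence $S\cap\Gamma\subseteq\{1,5,8,9\}$. The only red edge in this set is $\{8,9\}$, so $5\notin S$. Then $9$ cannot be reached from $y$, so $9\notin S$. Thus $1\in S$, and its only possible neighbor in $S$ is $\omega$. This contradicts Observation 3.2.

Assume that $\omega\notin S$. The blue temporal paths from $8$ and $20$ reach only $\{4,8,12,15,16,18,20\}$. The only red edge in this set is $\{15,16\}$, so $S\cap\Gamma\subseteq\{8,20\}$. Thus $20\in S$, and its only possible neighbor in $S$ is $\alpha$. This is again a contradiction. ∎

## 4 Hardness on Happy Undirected Temporal Graphs

A *formula* has $N$ variables with domains of sizes $d_1,\dots,d_N\in\{1,2,3\}$, and at least one clause. A *clause* is a nonempty set of pairs (variable, value). An assignment satisfies it by agreeing with at least one pair. The formula is *$\Delta$-bounded* if every variable occurs in at most $\Delta$ clauses and every clause involves at most $\Delta$ variables.

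**Theorem 4.1.** *For every fixed $\Delta$, a $\Delta$-bounded formula can be transformed in polynomial time into a happy undirected temporal graph $\mathcal G$ with $\sum_i d_i+O(N^{3/4})$ vertices such that:*

- *if the formula is satisfiable, then $\mathcal G$ has a nontrivial closed component containing all but $\sum_i(d_i-1)$ vertices;*
- *otherwise, $\mathcal G$ has no nontrivial closed component.*

### 4.1 Construction

We construct a graph $\mathcal M$ and let $\mathcal G$ be its framing.

**Variables.** Add $O(\sqrt N)$ variables with a single value, so that the variables can be indexed by triples $(i,j,t)\in[R]\times[R]\times\mathbb Z_6$, with $R=O(\sqrt N)$. Each variable gets a *slot*, an independent set with one *value vertex* per value. We call $t$ the *type* of the slot and of its vertices.

The six slots with the same $(i,j)$ form a *ring*. In each ring, the types $\{0,1\},\{2,3\},\{4,5\}$ form the *early pairs*, and the types $\{1,2\},\{3,4\},\{5,0\}$ form the *late pairs*. The two slots of each pair are joined completely.

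The *class* of slot $(i,j,t)$ is $(t,i)$ if $t$ is even and $(t,j)$ if $t$ is odd. Each class gets two new vertices, its *collector* and its *distributor*. Both are adjacent to all value vertices of the class.

**Clauses.** Greedy coloring partitions the clauses into at most $\Delta^2$ sets, each consisting of clauses with no variable in common. By Lagrange's four-square theorem, we can refine this into $b\le4\Delta^2$ nonempty *blocks* whose sizes are perfect squares. Each block has at most $N$ clauses.

For block $\ell$, create two sets $P_\ell,Q_\ell$ of equal size, and fix a bijection $(p,q)\mapsto C(p,q)$ from $P_\ell\times Q_\ell$ to the clauses of the block. Write

$$
P=\bigcup_\ell P_\ell=\{p_1,\dots,p_m\},\qquad Q=\bigcup_\ell Q_\ell=\{q_1,\dots,q_m\}.
$$

These vertices are the *ports*, and $m=O(\sqrt N)$.

For every port $u$ and type $t$, add a vertex $u^t$. For every value vertex $x\in C(p,q)$ of type $t$, add the edges $\{p^t,x\}$ and $\{x,q^t\}$.

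The collectors, the distributors, and the vertices $u^t$ are the *hubs*. The *star* of a hub consists of its edges to value vertices. All leaves of a star have the same type.

**Links.** A *link* $u\to v$ consists of a new *link vertex* $z$ and the edges $\{u,z\},\{z,v\}$, with consecutive labels in this order. A temporal path can have $z$ as an internal vertex only by going from $u$ to $v$.

Add the links $p\to p^t$ and $q^t\to q$ for all $p\in P$, $q\in Q$, and $t\in\mathbb Z_6$. Add two vertices $\sigma,\tau$ and two chains of links, the *trunks*

$$
q_1\to\dots\to q_m\to\sigma
\qquad\text{and}\qquad
\tau\to p_1\to\dots\to p_m.
$$

**Routing.** The *senders* are the collectors, the vertices of $P$, and $\sigma$. The *receivers* are the distributors, the vertices of $Q$, and $\tau$. Every pair (sender, receiver) is *permitted*, subject to two exceptions.

- No pair in $P_\ell\times Q_\ell$ is permitted, for any $\ell$.
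- The collector of class $(t,i)$ and the distributor of class $(t',i')$ form a permitted pair exactly when $t\equiv t'\pmod 2$ and at least one of the following holds: $i\ne i'$, or $t$ is even and $t'=t+4$.

One link per permitted pair would be too expensive, so we bundle the receivers. They fall into a constant number of groups: the distributors of each type, each set $Q_\ell$, and $\{\tau\}$. Split each group into $O(N^{1/4})$ parts of size $O(N^{1/4})$. The *bundles* are these parts and all singleton sets of receivers.

In each group, a given sender is permitted to reach no receiver, all receivers, or all but one. Its permitted receivers therefore form a union of $O(N^{1/4})$ bundles. Fix such a representation for each sender.

For each bundle $B$, add a vertex $y_B$ and links $y_B\to v$ for all $v\in B$. Add the link $u\to y_B$ whenever $B$ is in the representation of sender $u$. There are $O(\sqrt N)$ senders and receivers, so this uses $O(N^{3/4})$ links.

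**Labels.** All labels are distinct and are assigned in the following phases.

| Phase | Edges |
|---|---|
| 1 | the trunk from $q_1$ to $\sigma$, in order |
| 2 | the early pairs |
| 3 | the stars of the collectors |
| 4 | the links $p\to p^t$ |
| 5 | for $\ell=1,\dots,b$ in turn: the stars of all $p^t$ with $p\in P_\ell$, then those of all $q^t$ with $q\in Q_\ell$ |
| 6 | the links $q^t\to q$ and $u\to y_B$ |
| 7 | the links $y_B\to v$ |
| 8 | the stars of the distributors |
| 9 | the late pairs |
| 10 | the trunk from $\tau$ to $p_m$, in order |

Fix a linear order $\prec$ on the value vertices. Each star receives an interval of labels, increasing with the $\prec$-order of its leaves. The edges of each early or late pair are labeled lexicographically with respect to $\prec$. Thus, within a pair, every vertex meets its neighbors in $\prec$-order.

This completes $\mathcal M$. Declare all vertices free except the value vertices and the ports, and set $\alpha=q_1$ and $\omega=p_m$. There are $O(N^{3/4})$ free vertices, so the framing $\mathcal G$ has the claimed size.

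### 4.2 Temporal paths in $\mathcal M$

**Lemma 4.2.** *Every temporal path from $\alpha$ to $\omega$ in $\mathcal M$ contains all ports.*

*Proof.* Ports are incident only with links. The only link leaving $q_i$ is its trunk link, so the path starts with the entire first trunk. The only link entering $p_i$ is its trunk link, so the path ends with the entire second trunk. ∎

**Lemma 4.3.** *If distinct vertices $x,x'$ lie in the same slot and $x$ reaches $x'$ in $\mathcal M$, then $x\prec x'$. In particular, they are not mutually reachable.*

*Proof.* Consider a temporal path from $x$ to $x'$.

**Case 1: the path uses a link.** Its first link leaves a hub, which must be a collector or some $q^t$. After phase 1, no link leaves a vertex of $Q$. No value vertex has an edge in phase 10. The path therefore avoids $Q$ and $\tau$, and goes from a collector through some $y_B$ to a distributor.

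Each value vertex has exactly one edge in phase 3 and exactly one in phase 8. Hence the collector belongs to a slot in the early pair of $x$, and the distributor belongs to a slot in the late pair of $x'$. Let $t$ and $t'$ be the types of these two slots.

The collector and the distributor form a permitted pair, so $t\equiv t'\pmod 2$. The slots lie in the same ring, so their classes have the same index. It follows that $t$ is even and $t'=t+4$. But the early pair $\{t,t+1\}$ and the late pair $\{t+3,t+4\}$ are disjoint, whereas both must contain the slot of $x$. This is a contradiction.

**Case 2: the path uses no link.** It consists of three possibly empty parts: edges of phase 2 from $x$ to a value vertex $x_1$, star edges from $x_1$ to a value vertex $x_2$, and edges of phase 9 from $x_2$ to $x'$.

Passing through a hub preserves the type and leads to a $\prec$-larger vertex. So $x_1$ and $x_2$ have the same type, and $x_1\preceq x_2$. The early and late pairs of $x$ have only one type in common, so $x_1$ and $x_2$ both lie in the slot of $x$.

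Two consecutive steps within a pair lead to a $\prec$-larger vertex of the same slot. Hence $x\preceq x_1\preceq x_2\preceq x'$. ∎

**Lemma 4.4.** *For $p\in P_\ell$ and $q\in Q_\ell$, every temporal path from $p$ to $q$ in $\mathcal M$ contains a value vertex of $C(p,q)$.*

*Proof.* The path starts in phase 4 or later, so it does not enter $q$ along the trunk.

Suppose it ends with a link $y_B\to q$. The preceding link is $u\to y_B$ in phase 6, where $u\ne p$ because $(p,q)$ is not permitted. However, a path coming from $p$ can enter another sender only in phase 1, 3, or 10. This is impossible.

The path therefore ends with a link $q^{t'}\to q$, preceded by an edge of the star of $q^{t'}$. It must then start with a link $p\to p^t$, followed by an edge of the star of $p^t$. Between these two hubs, it uses only stars of block $\ell$.

Let $x$ be the value vertex following $p^t$. The clauses of the block have no variable in common. So $x$ has exactly one other edge in these stars, and it leads to the hub $\tilde q^{\,t}$ with $x\in C(p,\tilde q)$. Any value vertex entered from $\tilde q^{\,t}$ has no later edge in the stars of this block. Hence $\tilde q=q$. ∎

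**Lemma 4.5.** *No minimal component of $\mathcal G$ lies in $V(\mathcal M)$.*

*Proof.* Suppose that $S$ is such a component. By Observation 3.2, $\mathcal M[S]$ has minimum degree at least two.

Of any two link vertices, one has both of its labels after both labels of the other, and so cannot reach it. Thus $S$ contains at most one link vertex. If it contains one, it contains both ends of that link. Every link has an end that is incident only with links, and this end would have degree one in $\mathcal M[S]$. So $S$ contains no link vertex, and consists of hubs and value vertices.

The stars occupy disjoint intervals of labels, so the same argument shows that $S$ contains at most one hub. By Lemma 4.3, it contains at most one vertex per slot. A hub is adjacent to at most one slot per ring, so all edges of $\mathcal M[S]$ at the hub are bridges.

Since $\mathcal M[S]$ contains a cycle, it contains a 6-cycle around a ring. No path between two vertices of this cycle can leave it. Within the cycle, the vertex of type $0$ reaches only those of types $1$, $2$, and $5$. Hence $S$ is not closed, a contradiction. ∎

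### 4.3 A satisfying assignment implies a large closed component

Let $S_0$ be obtained from $V(\mathcal M)$ by deleting the value vertices that a satisfying assignment does not choose. By Lemma 3.3(a), it suffices to show that the ports and the chosen vertices reach one another in $\mathcal M[S_0]$.

Before phase 6, every chosen vertex reaches the collectors of both slots of its early pair, and every vertex of $Q$ reaches $\sigma$. After phase 7, every chosen vertex is reached from the distributors of both slots of its late pair, and every vertex of $P$ is reached from $\tau$. In phases 6 and 7, every sender reaches all its permitted receivers. This handles all pairs except those of the following two kinds.

**Pairs $(p,q)\in P_\ell\times Q_\ell$.** The clause $C(p,q)$ contains a chosen vertex $x$, say of type $t$. Follow the link $p\to p^t$, the two star edges through $x$, and the link $q^t\to q$.

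**Pairs $(x,x')$ of chosen vertices.** If the early pair of $x$ and the late pair of $x'$ share a slot, go through the chosen vertex of that slot. Otherwise, let $(i,j)$ and $(i',j')$ be the rings of $x$ and $x'$. Each pair has one slot of even type and one of odd type.

- If $i\ne i'$, use the collector and the distributor of the even slots.
- If $j\ne j'$, use those of the odd slots.
- If the rings coincide, the two disjoint pairs have types $\{t,t+1\}$ and $\{t+3,t+4\}$ for some even $t$. Use the even slots.

In each case, the collector and the distributor form a permitted pair. The resulting closed component omits exactly $\sum_i(d_i-1)$ vertices of $\mathcal G$.

### 4.4 A nontrivial closed component implies a satisfying assignment

If $\mathcal G$ has a nontrivial closed component, it has a minimal one, $S$. By Lemmas 3.3(c) and 4.5, $S$ contains $\alpha$ and $\omega$. By Lemma 3.3(b), all temporal paths of $\mathcal G[S]$ between ports and value vertices lie in $\mathcal M$.

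Lemma 4.2 now shows that $S$ contains all ports. By Lemma 4.3, it contains at most one value of each variable. By Lemma 4.4, it contains a value vertex of every clause. Any extension of this partial assignment satisfies the formula. This proves Theorem 4.1. ∎

## 5 Hardness on Happy Directed Temporal Graphs

**Theorem 5.1.** *Theorem 4.1 also holds with a happy directed temporal graph $\mathcal G$.*

*Proof.* We simplify the construction of Section 4.1.

**Changes to $\mathcal M$.** Pad the number of variables to a square, arrange the slots in a square grid, and give them all the same type. Omit the early and late pairs. The classes are the rows and the columns, so each slot has two collectors and two distributors.

A collector and a distributor form a permitted pair exactly when they belong to different rows or to different columns. When forming bundles, the row distributors and the column distributors are two groups.

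Orient every link forward. Orient the stars of the collectors and of the hubs $q^t$ toward their centers, and all other stars away from their centers.

Lemmas 4.2 and 4.4 hold with the same proofs. A temporal path between value vertices must go through a collector, a bundle vertex, and a distributor, and then stop. Two value vertices thus reach each other exactly when their slots differ. This replaces Lemma 4.3 and the last case of Section 4.3.

Moreover, $\mathcal M$ has no nontrivial closed component. Such a component would contain a directed cycle. The stars alone form an acyclic graph, so the cycle uses a link. Every link has an end incident only with links, so the cycle uses at least two. But two link vertices are never mutually reachable.

**The frame.** For each free vertex $v$, add two vertices $v^+,v^-$. Label the arcs in five successive groups:

1. the arcs $(v,v^+)$;
2. the arcs $(v^+,\alpha)$ and $(v^-,\alpha)$;
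3. the arcs of $\mathcal M$;
4. the arcs $(\omega,v^+)$ and $(\omega,v^-)$;
5. the arcs $(v^-,v)$.

Every free or new vertex reaches $\alpha$ before the labels of $\mathcal M$ and is reached from $\omega$ after them. This gives property (a) of Lemma 3.3. A temporal path between non-free vertices of $\mathcal M$ uses neither group 1 nor group 5. It therefore cannot pass through a new vertex, which gives property (b).

For property (c), let $S$ be a nontrivial closed component. If $v^+\in S$, then $S$ contains its only out-neighbor $\alpha$, and a temporal path from $\alpha$ to $v^+$ must pass through $\omega$. If $v^-\in S$, then $S$ contains its only in-neighbor $\omega$, and a temporal path from $v^-$ to $\omega$ must pass through $\alpha$.

The arguments of Sections 4.3 and 4.4 now apply. ∎

## 6 The Lower Bounds

We use the Sparsification Lemma [14]. For all $k$ and $\delta>0$, there is a constant $C$ with the following property. A $k$-CNF on $\nu$ variables can be written, in time $O^*(2^{\delta\nu})$, as a disjunction of at most $2^{\delta\nu}$ $k$-CNFs on the same variables, each with at most $C\nu$ clauses.

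Encoding groups of bits by groups of ternary variables, as we do below, is a standard device in SETH lower bounds [18].

*Proof of Theorem 1.2.* The statement for $\rho=\frac13$ implies the statement for smaller $\rho$, because the no-instances have no nontrivial closed component. So assume $\rho\ge\frac13$, and put

$$
(a_2,a_3)=
\begin{cases}
(3\rho-1,\ 1-2\rho)&\text{if }\rho\le\frac12,\\
(1-\rho,\ 0)&\text{if }\rho>\frac12.
\end{cases}
$$

Then

$$
2^{a_2}3^{a_3}=c(\rho),\qquad a_2+2a_3=1-\rho,\qquad 2a_2+3a_3\le1.
$$

Suppose that the problem, with the stated promise, can be solved in time $O(c(\rho)^{\theta n})$ for some $\theta\in(0,1)$. We show that, for all $k$ and $\delta>0$, $k$-SAT can then be solved in time $O(2^{(\theta+4\delta)\nu})$. This contradicts SETH if it holds for some $\theta<1$, and ETH if it holds for every $\theta>0$.

Apply the Sparsification Lemma. In each resulting CNF, at most $\delta\nu$ variables occur in more than $Ck/\delta$ clauses. Branch on their values. We obtain at most $2^{2\delta\nu}$ CNFs in which every variable has a bounded number of occurrences. Those with no clause or with an empty clause are decided immediately.

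Fix positive integers $g,h$ with $2^h\le3^g\le2^{(1+\delta)h}$. Let $n_0$ be the least integer such that

$$
\lfloor a_2n_0\rfloor+h\lfloor a_3n_0/g\rfloor\ge\nu.
$$

By minimality, $a_2n_0+ha_3n_0/g\le\nu+O(1)$. Hence

$$
c(\rho)^{n_0}=2^{a_2n_0}3^{a_3n_0}=O\big(2^{(1+\delta)\nu}\big).
$$

Take $\lfloor a_2n_0\rfloor$ binary variables and $\lfloor a_3n_0\rfloor$ ternary variables. Add variables with a single value until the domain sizes sum to $n_0$. Each binary variable encodes one Bo
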